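\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Splitting on Fano varieties and ind-varieties]{On the splitting of vector bundles on Fano varieties and Fano ind-varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a vector bundle on a complex projective manifold $X$, let $F$ be its flag bundle, and let $H$ be an ample line bundle on $X$. We prove that, if $-K_F-2H$ is ample, then $E$ is a direct sum of line bundles if and only if $c_2(E)$ is a linear combination of products of divisor classes. The rank, the dimension and the Picard number are arbitrary, and the positivity hypothesis is sharp. More generally, positivity of $-K_F$ forces the characteristic classes of the structure group of $E$ to be independent. As a consequence, on any direct limit of Fano manifolds of growing index, the bundles which are small relative to the anticanonical class are classified by the representations of a proreductive group, and they split whenever the fourth cohomology is generated by divisors.
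\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Barth, Van de Ven, Tyurin and Sato \cite{BV}, \cite{T}, \cite{S}, every vector bundle of finite rank on $\mathbf{P}^\infty$ splits into line bundles. Donin and Penkov \cite{DP} proved the same for the ind-grassmannian $\mathbf{G}(\infty)$. On the ind-grassmannian of $k$-planes, $k\ge2$, splitting fails, and the bundles come instead from representations of $GL_k$ \cite{S}. Penkov and Tikhomirov \cite{PT} found three properties of a linear ind-variety, formulated through its line bundles and its families of projective lines, which together imply splitting. They asked for a condition that would apply to general locally complete ind-varieties.

The question has a finite-dimensional counterpart: on which varieties does a bundle split once it is small compared with the anticanonical class? Ancona, Peternell and Wi\'sniewski \cite{APW} treated rank two on projective spaces and quadrics. The closest results to ours that we know are those of Mu\~noz, Occhetta and Sol\'a Conde \cite{MOS1}, \cite{MOS2}, who studied rank two bundles on Fano manifolds with $b_2=b_4=1$ and classified the Fano bundles among them when $H^2\simeq H^4\simeq\ZZ$. In higher rank one usually needs detailed knowledge of the lines on the base; see \cite{DGZ} for recent progress on $\PP^n$.

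In this paper we prove a splitting theorem for bundles of any rank on any Fano manifold. Its hypothesis is a single ampleness condition, which the tangent bundle of $\PP^n$ and the null-correlation, spinor and Cayley bundles on $\PP^3$, $Q^3$ and $Q^5$ only just fail. Under this condition the second Chern class is the sole obstruction to splitting. Passing to the limit, we obtain a classification of Sato's type on every Fano ind-variety of infinite index, linear or not. Nothing is assumed about the embeddings, the Picard groups or the existence of lines.

The classification concerns the bundles which we call tame. When the Picard number is one, tameness is necessary for splitting, and it holds as soon as some twist of the bundle is globally generated. We do not know whether every bundle on such an ind-variety is tame. Thus we do not reprove the unconditional theorems of \cite{PT}, and we do not settle Hartshorne's splitting conjecture \cite{H}.

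The proof makes no use of splitting types on rational curves. We embed the frame bundle in the spectrum of its ring of functions, estimate the discrepancies along the boundary, and deduce that the boundary has large codimension. This ring is a non-abelian analogue of the Cox ring. Singularities of Cox rings of Fano varieties were studied in \cite{GOST}, and torsors under reductive groups over klt varieties in \cite{BM}. We also use three classical ideas: counting zeros of a Hilbert polynomial as in \cite{KO}, minimal reductions of the structure group as in \cite{Bo}, and algebraic approximations of classifying spaces as in \cite{To}.

\section{Fano ind-varieties. Statement of the main results}

We work over $\CC$. A \emph{projective manifold} is a smooth connected projective variety of positive dimension. Singular cohomology has rational coefficients. We often write line bundles additively and omit pull-backs from the notation. A class in $H^4(X)$ is \emph{divisorial} if it is a linear combination of products of two divisor classes.

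Let $E$ be a vector bundle of rank $r$ on a projective manifold $X$, and let $F\to X$ be the bundle of complete flags in $E$. For an integer $q\ge1$, we say that $E$ \emph{has the property} $\mathrm{F}_q$ if there is an ample line bundle $H$ on $X$ such that
$$
-K_F-qH\quad\text{is ample on } F.
$$
A nef bundle $E$ has this property whenever $-K_X-(r-1)c_1(E)-qH$ is ample; see subsection \ref{nef}.

Let $G$ be a reductive group. A principal $G$-bundle $P$ on $X$ is \emph{minimal} if it has no reduction to a proper reductive subgroup of $G$. By the descending chain condition for algebraic groups, every principal bundle with reductive structure group has a minimal reduction. The characteristic classes of $P$ define a homomorphism $H^*(BG)\to H^*(X)$.

\begin{theorem}\label{main}
Let $E$ be a vector bundle with the property $\mathrm{F}_q$ on a projective manifold $X$.

(i) If $q\ge2$, then $E$ is a direct sum of line bundles if and only if $c_2(E)$ is divisorial.

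(ii) Let $P$ be a minimal reduction of the frame bundle of $E$, with structure group $G\subset GL_r$. Then $G$ is connected, and $H^k(BG)\to H^k(X)$ is injective for $k\le q+1$. If $q\ge2$, it is also injective for $k=4$.

(iii) For every Schur functor $S_\lambda$ and every line bundle $L$ on $X$ one has $H^j(X,S_\lambda E\otimes L)=0$ for $0<j<q$.
\end{theorem}

Now let $\bX=\varinjlim X_m$ be the direct limit of a chain of closed embeddings of projective manifolds. A vector bundle $\bE$ on $\bX$ is a sequence of bundles $E_m$ of the same finite rank on the $X_m$, with isomorphisms $E_{m+1}|_{X_m}\simeq E_m$. We put $H^k(\bX):=\varprojlim H^k(X_m)$.

We call $\bX$ a \emph{Fano ind-variety of infinite index} if, for every $q$ and all sufficiently large $m$, there is an ample line bundle $H$ on $X_m$ such that $-K_{X_m}-qH$ is ample. These line bundles need not be compatible for different $m$.

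A bundle $\bE$ on such an $\bX$ is \emph{tame} if, for every rational $\varepsilon>0$, the $\QQ$-twisted bundles
$$
E_m\langle-\varepsilon K_{X_m}\rangle\quad\text{and}\quad E_m^*\langle-\varepsilon K_{X_m}\rangle
$$
are nef for all sufficiently large $m$.

Representations of a proreductive group $\bG$ are assumed finite-dimensional, and $H^*(B\bG)$ is the direct limit of $H^*(BG)$ over the algebraic quotients $G$ of $\bG$.

\begin{theorem}\label{ind}
Let $\bX$ be a Fano ind-variety of infinite index. There are a connected proreductive group $\bG$ and a tensor functor $V\mapsto\bE_V$ from representations of $\bG$ to vector bundles on $\bX$ such that the following hold.

(i) The functor induces a bijection between isomorphism classes of representations and isomorphism classes of tame bundles.

(ii) The homomorphism $H^*(B\bG)\to H^*(\bX)$ is injective. In particular, a tame bundle is determined up to isomorphism by its Chern character.

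(iii) A tame bundle $\bE$ is a direct sum of line bundles if and only if $c_2(E_m)$ is divisorial for all large $m$. In particular, if all classes in $H^4(X_m)$ are divisorial for large $m$, then every tame bundle on $\bX$ splits.
\end{theorem}

\section{Proof of Theorem \ref{main}}

Throughout this section $E$ has the property $\mathrm{F}_q$ with respect to $H$. Then $F$ is a Fano manifold. Hence $F$ and $X$ are simply connected, and their Picard groups are free of finite rank.

\subsection{Preliminaries on principal bundles}
Groups act on the left. If $P$ is a principal $G$-bundle and $V$ is a $G$-module, then $P_V$ is the associated vector bundle. Its sections are the equivariant maps $P\to V$.

\begin{lemma}\label{minimal}
Let $P$ be a minimal $G$-bundle on a simply connected projective manifold.

(i) The group $G$ is connected.

(ii) If $P$ maps equivariantly to an affine $G$-variety, the closure of the image contains a fixed point.

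(iii) If $V$ is irreducible and non-trivial, then $\cO$ is not a direct summand of $P_V$.
\end{lemma}

\begin{proof}
(i) The \'etale covering $P/G^0$ of the base has a section.

(ii) Let $Z$ be the closure of the image. Invariant functions on $Z$ are constant, since the base is projective. By Luna's slice theorem \cite{L}, $Z$ retracts equivariantly onto its unique closed orbit $G/G'$, and $G'$ is reductive. The resulting map $P\to G/G'$ is a reduction to $G'$. Hence $G'=G$.

(iii) Such a summand gives an equivariant map from $P$ to the variety $\{(v,\phi)\in V\times V^*\mid\phi(v)=1\}$, which has no fixed point.
\end{proof}

\subsection{The affine hull of the frame bundle}
Let
$$
E=Q_r\twoheadrightarrow Q_{r-1}\twoheadrightarrow\dots\twoheadrightarrow Q_1\twoheadrightarrow Q_0=0
$$
be the universal quotients on $F$, and put $\xi_i:=\ker(Q_i\to Q_{i-1})$. Then
\begin{equation}\label{KF}
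-K_F=-K_X+\sum_{i=1}^r(r+1-2i)\xi_i=-K_X-(r-1)c_1(E)+\Lambda,
\end{equation}
where $\Lambda:=2\sum_{j<r}\det Q_j$ is relatively ample over $X$.

Fix generators $L_1,\dots,L_s$ of $\Pic X$, and set $\Gamma:=GL_r\times(\CC^*)^s$. Let $\pi:\cP\to X$ be the principal $\Gamma$-bundle whose points over $x$ are the collections of isomorphisms
$$
\varphi:E|_x\to\CC^r,\qquad \tau_i:L_i|_x\to\CC,\quad 1\le i\le s.
$$
The first $j$ coordinates of $\varphi$ define a quotient of $E|_x$ of rank $j$. This gives a morphism $\cP\to F$. Denote by $N^-$ and $N^+$ the groups of lower and upper unitriangular matrices. Then $\cP/N^-\to F$ is the torus bundle which trivializes $\xi_1,\dots,\xi_r,L_1,\dots,L_s$. These line bundles generate $\Pic F$, so \emph{every line bundle on $F$ becomes trivial on $\cP$}.

\begin{lemma}\label{hull}
The algebra $\cO(\cP)$ is finitely generated. The normal affine variety $\cZ:=\Spec\cO(\cP)$ contains $\cP$ as an open subset, and $\partial:=\cZ\setminus\cP$ has codimension at least two.
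\end{lemma}

\begin{proof}
The algebra
$$
\cO(\cP)^{N^-}=\bigoplus_{a\in\ZZ^r,\ b\in\ZZ^s}H^0\Big(F,\sum a_i\xi_i+\sum b_jL_j\Big)
$$
is a Laurent polynomial ring over the Cox ring of $F$. It is finitely generated because $F$ is Fano \cite[Cor.~1.3.2]{BCHM}. Every irreducible $GL_r$-submodule of $\cO(\cP)$ is generated by an $N^-$-invariant. Therefore the finite-dimensional $GL_r$-module spanned by a set of generators of $\cO(\cP)^{N^-}$ generates $\cO(\cP)$.

The morphism $\pi$ is affine, so the trivial bundle $\pi^*H$ is ample. Thus $\cP$ is quasi-affine, and it is open in $\cZ$. If $\partial$ contained a prime divisor, there would be a rational function on the normal affine variety $\cZ$ with poles exactly along it. This contradicts $\cO(\cZ)=\cO(\cP)$.
\end{proof}

\subsection{Discrepancies along the boundary}
The bi-invariant volume form of $\Gamma$ identifies $K_{\cP}$ with $\pi^*K_X$, which is trivial. Fix a nowhere vanishing top form $\Omega$ on $\cP$. It trivializes $K_{\cZ}$.

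Let $D$ be a prime divisor on a smooth variety mapping birationally to $\cZ$, and put $v:=\ord_D$. The log discrepancy of $v$ is
$$
A(v)=1+\ord_D\Omega.
$$
The valuation $v$ is non-negative on $\cO(\cP)$, so it vanishes on the units of this ring. It also has centres on the complete varieties $F$ and $X$.

For a line bundle $M$ on $F$, choose a nowhere vanishing section $1_M$ of its pull-back to $\cP$, and a local generator $\mu$ of $M$ at the centre of $v$. The integer
$$
w_v(M):=v(\mu/1_M)
$$
depends on neither choice, and $w_v:\Pic F\to\ZZ$ is a homomorphism. If $M$ is globally generated, we may take $\mu$ to be a global section, and then $w_v(M)\ge0$. Hence $w_v$ is non-negative on the ample cone of $F$. As this cone is open,
\begin{equation}\label{pos}
\text{either } w_v=0,\text{ or } w_v(M)>0\text{ for every ample } M.
\end{equation}
The same alternative holds for the restriction of $w_v$ to $\Pic X$ and the ample cone of $X$.

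\begin{lemma}\label{discr}
If the centre of $v$ on $\cZ$ lies in $\partial$, then $w_v(H)\ge1$ and $A(v)>q\,w_v(H)$.
\end{lemma}

\begin{proof}
Choose a neighbourhood $X'$ of the centre of $v$ on $X$ over which there are a basis $e_1,\dots,e_r$ of $E$, generators of the $L_i$, and a generator $\omega$ of $K_X$. Then $\cP|_{X'}=X'\times\Gamma$, with fibre coordinates $g=(\varphi_i(e_j))$ and $\tau_1,\dots,\tau_s$.

Apply Gaussian elimination to $g$, choosing at each step a pivot of least valuation. After permuting rows and columns we obtain
$$
g=u^-\operatorname{diag}(t_1,\dots,t_r)\,u^+,\qquad u^\pm\in N^\pm(\cO_v),\qquad v(t_1)\le\dots\le v(t_r),
$$
where $\cO_v$ is the valuation ring. Permuting columns amounts to renumbering the $e_j$. Permuting rows amounts to translating $v$ by an element of $\Gamma$. Such an element preserves $\partial$ and multiplies $\Omega$ and $1_H$ by units, so it does not affect the statement. We may therefore assume that no permutation is needed.

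The flag determined by $g$ depends only on $u^+$, and $X'\times N^+$ is an open subset of $F$ containing the centre of $v$. On this subset $\det Q_j$ is generated by $e_1\wedge\dots\wedge e_j$, which $\varphi$ sends to the principal minor $t_1\cdots t_j$. Consequently
$$
w_v(\xi_i)=v(t_i),\qquad w_v(L_j)=v(\tau_j).
$$
The Jacobian of the triangular decomposition is $\pm\prod t_i^{2(r-i)}$, and the invariant volume form on $GL_r$ is $(\det g)^{-r}\bigwedge dg_{ij}$. Hence, up to a unit,
$$
\Omega=\frac{1_{K_X}}{\omega}\cdot\prod_{i=1}^rt_i^{r+1-2i}\cdot
\Big(\omega\wedge du^-\wedge du^+\wedge\bigwedge_i\frac{dt_i}{t_i}\wedge\bigwedge_j\frac{d\tau_j}{\tau_j}\Big),
$$
where $du^\pm$ are the coordinate volume forms of $N^\pm$. The forms $\omega$ and $du^\pm$ are regular at the generic point of $D$. So the form in parentheses has at most a simple pole along $D$. By (\ref{KF}),
\begin{equation}\label{Av}
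A(v)\ge w_v(-K_X)+\sum_i(r+1-2i)\,w_v(\xi_i)=w_v(-K_F).
\end{equation}

Suppose that $w_v(H)=0$. Then $w_v$ vanishes on $\Pic X$, so $v(\tau_j)=0$ and $\sum v(t_i)=w_v(\det E)=0$. The bundle $\xi_1+nH$ is globally generated for large $n$, so $v(t_1)\ge0$. It follows that $v(t_i)=0$ for all $i$. Thus $(g,\tau)\in\Gamma(\cO_v)$ and the centre of $v$ lies in $\cP$, contrary to the assumption.

Therefore $w_v(H)\ge1$. Now (\ref{pos}) gives $w_v(-K_F-qH)>0$, and the lemma follows from (\ref{Av}).
\end{proof}

\subsection{The codimension of the boundary}

\begin{proposition}\label{codim}
Every irreducible component of $\partial$ has codimension at least $q+1$ in $\cZ$.
\end{proposition}

\begin{proof}
Choose a projective resolution $f:Y\to\cZ$ which is an isomorphism over $\cP$, such that $f^{-1}(\partial)=\bigcup D_i$ is a simple normal crossing divisor and $\pi$ extends to a morphism $Y\to X$. Let $A_i$ and $w_i$ be the values of $A(v)$ and $w_v(H)$ for $v=\ord_{D_i}$. Put
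$$
K_Y:=\operatorname{div}\Omega=\sum(A_i-1)D_i,\qquad \Delta:=\sum w_iD_i.
$$
The rational section $1_H$ of the pull-back of $H$ to $Y$ has divisor $-\Delta$. Hence $-\Delta$ is $f$-nef.

For rational $t\ge0$ set $\mathcal{K}_t:=\cO_Y(K_Y-\lfloor t\Delta\rfloor)$. Since $f$ is birational, the relative Kawamata--Viehweg theorem \cite[Thm.~1-2-3]{KMM} gives
\begin{equation}\label{KV}
R^if_*\mathcal{K}_t=0,\qquad i>0.
\end{equation}

Let $\eta$ be the generic point of a component of $\partial$ of codimension $c$. Replace $\cZ$ by $\Spec\cO_{\cZ,\eta}$, and $Y$ by its base change. The remaining divisors $D_i$ are the components of the closed fibre. They are projective of dimension $c-1$ over the residue field of $\eta$. By Lemma \ref{discr},
$$
t_0:=\min_iA_i/w_i>q.
$$
For $0\le t<t_0$ the divisor $K_Y-\lfloor t\Delta\rfloor$ is effective and exceptional, so $f_*\mathcal{K}_t=\cO_{\cZ,\eta}$. For $t=t_0$ one of its coefficients is $-1$, so $f_*\mathcal{K}_{t_0}$ is a proper ideal.

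For $t>0$ put $\mathcal{G}_t:=\mathcal{K}_{t-\varepsilon}/\mathcal{K}_t$, where $\varepsilon>0$ is sufficiently small. This sheaf is supported on the closed fibre, and $\mathcal{G}_t\simeq\mathcal{G}_{t+1}\otimes\cO_Y(\Delta)$. By (\ref{KV}) its Euler characteristic, computed with lengths over $\cO_{\cZ,\eta}$, equals the length of $f_*\mathcal{K}_{t-\varepsilon}/f_*\mathcal{K}_t$.

The function
$$
n\mapsto\chi\big(\mathcal{G}_{t_0}\otimes\cO_Y(n\Delta)\big)
$$
is a polynomial of degree at most $c-1$. It equals $\chi(\mathcal{G}_{t_0-n})$ for $n<t_0$. Thus it is positive at $n=0$ and vanishes at $n=1,\dots,q$. Hence $c-1\ge q$.
\end{proof}

\subsection{Independence of characteristic classes}

\begin{proposition}\label{indep}
Let $P\subset\cP$ be a minimal reduction, with structure group $G\subset\Gamma$. Assume that $k\le q+1$, or that $k=4$ and $q\ge2$. Then $H^k(BG)\to H^k(X)$ is injective.
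\end{proposition}

\begin{proof}
By Lemma \ref{minimal}, $G$ is connected. Let $\alpha\in H^k(BG)$ vanish on $X$. We construct a projective variety on which $\alpha$ vanishes outside a subset of large codimension, and which contains an approximation of a classifying space.

\emph{Step 1: the affine hull of $P$.} The reduction is an equivariant morphism $\cP\to\Gamma/G$. Since $\Gamma/G$ is affine, it extends to $\cZ$. So $\cZ=\Gamma\times^GZ$ for a normal affine $G$-variety $Z$ containing $P$ as an open subset. By Proposition \ref{codim}, $Z\setminus P$ has codimension at least $q+1$. In particular $Z$ is irreducible. By Lemma \ref{minimal} it has a fixed point $o$.

Every line bundle on $P$ has a $G$-linearizable power. This power descends to $X$, and is therefore trivial on $P$. Thus the divisor class group of $Z$ is torsion.

\emph{Step 2: a projective quotient.} Let $\chi$ be a character of $\Gamma$ with associated line bundle $H$. Twist a faithful $G$-module by a high power of $\chi$, and add the summand $\chi$. We get a faithful module $U$ for which $P_U$ is ample. Put $V:=U^{\oplus M}$ with $M$ large, and let $V^0\subset V$ be the set of $M$-tuples which span $U$. Ampleness gives
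\begin{equation}\label{inv}
\cO(Z\times V)^G=\bigoplus_{n\ge0}H^0(X,S^nP_V^*)=\CC.
\end{equation}

Let $T\subset B\subset G$ be a maximal torus and a Borel subgroup, and set
$$
R:=Z\times V\times G/B.
$$
Each character $\theta$ of $T$ defines a linearized line bundle $\cO(\theta)$ on $G/B$, hence on $R$. Let $\Theta$ be the set of those $\theta$ for which $\cO(\theta)$ is ample on $G/B$ and all points of $V^0\times G/B\subset V\times G/B$ are semistable. This set is closed under addition.

We claim that, if $\cO(\theta)$ is ample, then $\theta+n\det U\in\Theta$ for all large $n$. Let $(y,b)\in V^0\times G/B$, and let $\delta$ be a maximal minor with $\delta(y)\ne0$. The orbit $Gy\simeq G$ is closed in the affine variety $\{\delta\ne0\}$. So there is an equivariant map $\{\delta\ne0\}\to H^0(G/B,\cO(\theta))$ with any prescribed value at $y$. Choose a value which does not vanish at $b$, and multiply the map by a high power of $\delta$. The result is an invariant section of $\cO(\theta+n\det U)$ on $V\times G/B$ which does not vanish at $(y,b)$. Quasi-compactness now proves the claim. It follows that $\Theta$ is not contained in a finite union of hyperplanes.

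Only finitely many subtori of $T$ occur as identity components of stabilizers for the action of $T$ on $Z\times V$. Fix $\theta\in\Theta$ which is non-trivial on each of them that has positive dimension. Then all points of the semistable locus $R^{ss}$ have finite stabilizers.

Indeed, it is enough to consider an orbit which is closed in $R^{ss}$. It contains a point $(z,y,B)$, whose stabilizer is a reductive subgroup of $B$. If the stabilizer is infinite, then after a translation by $B$ it contains a non-trivial subtorus of $T$. The identity component of the $T$-stabilizer of $(z,y)$ then has positive dimension. It fixes the point and acts non-trivially on the fibre of $\cO(\theta)$, contradicting semistability.

Hence $\overline Z:=R^{ss}/G$ is a geometric quotient. It is normal, and it is projective by (\ref{inv}). It is also $\QQ$-factorial: $R$ is $\QQ$-factorial by Step 1, and every linearized line bundle on $R^{ss}$ has a power which descends.

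\emph{Step 3: the class $\alpha$ on $\overline Z$.} Since the stabilizers are finite, $H^*(\overline Z)=H^*_G(R^{ss})$. Thus $\alpha$ defines a class $\overline\alpha\in H^k(\overline Z)$. The ring $H^*_G(G/B)$ is generated by the characters of $T$, so $\overline\alpha$ is a polynomial in first Chern classes of line bundles.

Let $W\subset\overline Z$ be the image of the set of semistable points lying over $Z\setminus P$. It is closed, of codimension at least $q+1$. On $\overline Z\setminus W$ the class $\overline\alpha$ is pulled back from $H^k_G(P)=H^k(X)$, so it vanishes there.

Let $\overline Z_o\subset\overline Z$ be the closed subvariety lying over $o$. It is the quotient of a smooth variety by an action with finite stabilizers, hence a rational homology manifold. Its cohomology therefore injects into that of a resolution. By Proposition \ref{app} of the appendix, $\overline\alpha$ vanishes on this resolution, and so on $\overline Z_o$.

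Finally, $\overline Z_o$ contains $(V^0\times G/B)/G$ as an open subset. For large $M$ the complement of $V^0$ in $V$ has large codimension, and the $k$-th cohomology group of this open subset is $H^k(BT)$. As $H^k(BG)$ injects into $H^k(BT)$, we conclude that $\alpha=0$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) A split bundle has divisorial $c_2$. Conversely, suppose that $c_2(E)$ is divisorial. Then
$$
c_1(E)^2-2c_2(E)=\Phi(c_1(L_1),\dots,c_1(L_s))
$$
for some rational quadratic form $\Phi$. Take a minimal reduction of $\cP$, with group $G\subset\Gamma$ and maximal torus $T$. Let $x_1,\dots,x_r$ be the weights of $T$ in $\CC^r$, and let $\chi_1,\dots,\chi_s$ be the characters of $G$ given by the factors $\CC^*$. The class
$$
\sum x_i^2-\Phi(\chi_1,\dots,\chi_s)\in H^4(BG)
$$
vanishes on $X$, so it is zero by Proposition \ref{indep}.

Evaluate this quadratic form on a coroot $\gamma$ of $G$. Since $\chi_j(\gamma)=0$ for all $j$, we get $x_i(\gamma)=0$ for all $i$. This is impossible, because $G$ is a subgroup of $\Gamma$. So the connected reductive group $G$ has no roots. It is a torus, and $E$ splits.

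(ii) Connectedness is Lemma \ref{minimal}(i). The bundle $P$ gives a reduction of $\cP$ to $G\times(\CC^*)^s$. Reduce it further to a minimal bundle, with group $G'$. As $P$ is minimal, $G'$ projects onto $G$. Hence $H^*(BG)\to H^*(BG')$ is injective, and Proposition \ref{indep} for $G'$ gives the result.

(iii) The canonical divisor of $\cZ$ is Cartier, and by Lemma \ref{discr} the singularities of $\cZ$ are canonical. They are therefore Cohen--Macaulay \cite[Thms.~5.10 and 5.22]{KM}. Proposition \ref{codim} yields
$$
H^j(\cP,\cO)=H^{j+1}_\partial(\cZ,\cO)=0,\qquad 0<j<q.
$$
It remains to note that $H^j(X,\cP_V)=(H^j(\cP,\cO)\otimes V)^\Gamma$ for every $\Gamma$-module $V$.
\end{proof}

\section{Proof of Theorem \ref{ind}}

\subsection{Tame bundles}
We use the following standard fact. On the flag bundle $F\to X$, the sum of a nef and relatively ample class and the pull-back of an ample class is ample.

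\begin{lemma}\label{tame}
Let $\bE$ be a tame bundle on a Fano ind-variety of infinite index. For each $q$, the bundle $E_m$ has the property $\mathrm{F}_q$ for all large $m$.
\end{lemma}

\begin{proof}
Let $r$ be the rank, and fix $\varepsilon>0$ with $4r(r-1)\varepsilon\le1$. Take $m$ large. Write $X=X_m$, $E=E_m$ and $J=-\varepsilon K_X$, and choose an ample $H$ with $-K_X-2qH$ ample. By (\ref{KF}),
\begin{align*}
-K_F-qH={}&\big(\Lambda+r(r-1)J\big)+(r-1)\big(rJ-c_1(E)\big)\\
&+\big(-K_X-2r(r-1)J-qH\big).
\end{align*}
The first summand is relatively ample, and it is nef because $E\langle J\rangle$ is nef. The second is nef because $E^*\langle J\rangle$ is nef. The third is ample on $X$.
\end{proof}

Tame bundles are closed under direct sums, direct summands, duals and tensor products. We apply to them the following theorem of Andr\'e, Kahn and O'Sullivan \cite[\S\S9, 16]{AK}, \cite{OS}.

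\emph{Let $\mathcal{T}$ be an essentially small, pseudo-abelian, $\CC$-linear rigid symmetric tensor category with $\operatorname{End}(1)=\CC$, in which every object has a vanishing exterior power. Then there are a proreductive group $\bG$ and a $\CC$-linear tensor functor from the representations of $\bG$ to $\mathcal{T}$ which is bijective on isomorphism classes.}

This gives the group $\bG$, the functor $V\mapsto\bE_V$ and part (i) of Theorem \ref{ind}. This step is formal; the geometric content of the theorem lies in (ii) and (iii).

\subsection{Passing to a finite level}
Let $G$ be an algebraic quotient of $\bG$. The functor $V\mapsto\bE_V$ is exact, because representations of $G$ are semisimple. By Tannaka duality for principal bundles \cite[\S2]{N}, it comes from a compatible system of $G$-bundles $P_m$ on the $X_m$.

\begin{lemma}\label{level}
The bundle $P_m$ is minimal for all large $m$.
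\end{lemma}

\begin{proof}
Let $d_m$ be the least dimension of a reductive subgroup of $G$ to which $P_m$ reduces. The sequence $d_m$ is non-decreasing and bounded. Choose $m_0$ such that, for $m\ge m_0$, $d_m$ is constant and $X_m$ is simply connected.

For $m\ge m_0$ reduce $P_m$ to a connected reductive subgroup $G_m$ of dimension $d_m$. This reduction remains minimal on $X_{m_0}$. Let $V$ be a $G$-module. By Lemma \ref{minimal}(iii) and the Krull--Schmidt theorem, $\dim V^{G_m}$ is the multiplicity of $\cO$ as a direct summand of $\bE_V|_{X_{m_0}}$. In particular it does not depend on $m$.

Suppose that $G_{m_0}\ne G$. The affine variety $G/G_{m_0}$ then has non-constant functions, so some non-trivial irreducible module $V$ has a non-zero $G_{m_0}$-invariant. Consequently, for every $m\ge m_0$ there are sections $\sigma_m$ of $\bE_V|_{X_m}$ and $\phi_m$ of its dual with $\phi_m(\sigma_m)=1$.

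The spaces of sections on the $X_m$ are finite-dimensional, so they satisfy the Mittag-Leffler condition. Hence, for large $m$, the restrictions of $\sigma_m$ and $\phi_m$ to $X_{m_0}$ extend to sections $\sigma$ and $\phi$ on all of $\bX$. The function $\phi(\sigma)$ is constant, and so equals $1$. Thus $\cO_{\bX}$ is a direct summand of $\bE_V$. By (i), $V$ contains the trivial representation, a contradiction. Therefore $G$ is connected and $d_m=\dim G$ for $m\ge m_0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ind}]
We have proved (i), and the last argument shows that $\bG$ is connected.

(ii) Let $G$ be an algebraic quotient of $\bG$, and let $V$ be a faithful $G$-module. For large $m$, $P_m$ is a minimal reduction of the frame bundle of $\bE_V|_{X_m}$. By Lemma \ref{tame} and Theorem \ref{main}(ii), for each $k$ the map $H^k(BG)\to H^k(X_m)$ is injective when $m$ is large. This proves injectivity. Any two representations of $\bG$ factor through a common quotient $G$. As $G$ is connected, they are isomorphic if their Chern characters in $\prod_kH^k(BG)$ agree.

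(iii) Only sufficiency needs proof. Write $\bE=\bE_V$, and let $G$ be the image of $\bG$ in $GL(V)$. By Lemma \ref{tame} and Theorem \ref{main}(i), $E_m$ splits for large $m$. A splitting gives a $G$-equivariant map from $P_m$ to the affine variety $GL(V)/T$, where $T$ is a maximal torus of $GL(V)$. By Lemmas \ref{level} and \ref{minimal}(ii), $G$ has a fixed point there. So $G$ lies in a torus, $V$ is a sum of characters, and $\bE$ is a sum of line bundles.
\end{proof}

\section{Varieties and ind-varieties satisfying the hypotheses}

\subsection{Nef bundles and subvarieties of codimension two}\label{nef}
If $E$ is nef, so is the class $\Lambda$ in (\ref{KF}). Hence $E$ has the property $\mathrm{F}_q$ as soon as $-K_X-(r-1)c_1(E)-qH$ is ample.

\begin{corollary}\label{cornef}
Let $E$ be a nef bundle of rank $r$ on a projective manifold $X$, and let $H$ be an ample line bundle. If $-K_X-(r-1)c_1(E)-2H$ is ample and $c_2(E)$ is divisorial, then $E$ is a direct sum of line bundles.
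\end{corollary}

\begin{corollary}
Let $X$ be a projective manifold of dimension at least three, with ample line bundles $L$ and $H$ such that $-K_X-L-2H$ is ample. Let $Y\subset X$ be a smooth subvariety of codimension two such that $\det N_{Y/X}\simeq L|_Y$ and $\mathcal{I}_Y\otimes L$ is globally generated. Then $Y$ is the complete intersection of two divisors if and only if its class is divisorial.
\end{corollary}

\begin{proof}
By Kodaira vanishing, $H^2(X,L^{-1})=H^1(X,\cO_X)=0$. Serre's construction gives a bundle $E$ of rank two and an exact sequence
$$
0\to\cO_X\to E\to\mathcal{I}_Y\otimes L\to0.
$$
The bundle $E$ is globally generated, with $c_1(E)=L$ and $c_2(E)=[Y]$. If $[Y]$ is divisorial, $E$ splits by Corollary \ref{cornef}. The converse is clear.
\end{proof}

\subsection{Sharpness}
In Corollary \ref{cornef} and in Theorem \ref{main}(i), ampleness cannot be weakened to nefness, in any rank $r\ge2$. The following indecomposable bundles are globally generated, live on manifolds with $b_2=b_4=1$, and satisfy $-K_X-(r-1)c_1(E)=2H$, where $H$ is the hyperplane class. For the last one see \cite{Ot}.

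\begin{center}
\begin{tabular}{llccc}
$X$ & $E$ is a twist of & $r$ & $c_1(E)$ & $-K_X$\\ \hline
$\PP^n$, $n\ge2$ & the tangent bundle & $n$ & $H$ & $(n+1)H$\\
$\PP^3$ & the null-correlation bundle & $2$ & $2H$ & $4H$\\
$Q^3$ & the spinor bundle & $2$ & $H$ & $3H$\\
$Q^5$ & the Cayley bundle & $2$ & $3H$ & $5H$
\end{tabular}
\end{center}

Next, let $E$ be the universal quotient of rank $r\ge2$ on the grassmannian of quotients of $\CC^n$. It has the property $\mathrm{F}_{n-r}$. So the condition on $c_2$ cannot be omitted for any $q$. For $n>r$ and $L_1=\det E$, the variety $\cZ$ is the product of $\CC^*$ and the space of $r\times n$ matrices, and $\partial$ is the locus where the rank drops. Its codimension is $n-r+1$, so Proposition \ref{codim} is sharp as well.

\subsection{Ind-varieties of Picard number one}
Suppose that $\Pic X_m$ is generated by an ample line bundle $H_m$, and that $-K_{X_m}=i_mH_m$ with $i_m\to\infty$. Then $\bX$ is a Fano ind-variety of infinite index, whatever the embeddings are.

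A line bundle on $\bX$ restricts to $a_mH_m$, where $|a_m|$ is at most the absolute value of its degree on a fixed curve in $X_1$. Hence all line bundles are tame, and so are all split bundles. Since $\bE^*\simeq\wedge^{r-1}\bE\otimes(\det\bE)^{-1}$, a bundle $\bE$ of rank $r$ is also tame if $E_m\otimes H_m^{\otimes t_m}$ is nef for some non-negative integers $t_m$ with $t_m/i_m\to0$. Theorem \ref{ind} therefore gives the following.

\begin{corollary}\label{picone}
Let $\bX$ be a direct limit of Fano manifolds with $b_2=b_4=1$ whose indices tend to infinity. A vector bundle on $\bX$ is a direct sum of line bundles if and only if it is tame. In particular, every bundle which has a globally generated twist splits.
\end{corollary}

Corollary \ref{picone} applies to every chain of smooth complete intersections whose indices tend to infinity. No bound on their codimensions or on the degrees of their equations is needed. Theorem \ref{ind} also applies to the ind-grassmannians considered in \cite{PT} and to their finite products. In higher Picard number, it shows that tame bundles split on every Fano ind-variety of infinite index whose members are toric, since the cohomology of a toric manifold is generated by divisors.

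\section{Appendix}

Here we prove the vanishing statement used in Proposition \ref{indep}. Let $Z$ be an irreducible projective variety of dimension $n$. Denote its intersection cohomology by $IH^*(Z)$, and let $\iota:H^*(Z)\to IH^*(Z)$ be the natural map of $H^*(Z)$-modules. We need three facts.

(a) Each $IH^k(Z)$ is a polarizable pure Hodge structure. The map $\iota$ and the restriction to the smooth locus are morphisms of mixed Hodge structures. Poincar\'e duality holds, with $\langle\iota\alpha,\iota\beta\rangle=\deg(\alpha\beta\cap[Z])$. The hard Lefschetz theorem and the Hodge--Riemann relations hold for every ample class. See \cite{Sa}, \cite{dCM}.

(b) The kernel of $\iota$ on $H^k(Z)$ is the part of weight less than $k$ \cite{W}. Its elements therefore vanish on every smooth projective variety mapping to $Z$.

(c) If $W\subset Z$ is closed of codimension $c\ge1$, then $IH^k(Z)\to IH^k(Z\setminus W)$ is injective for $k\le c$. Indeed, the group with supports in $W$ is dual to the cohomology in degree $2n-k$ of the intersection complex restricted to $W$. By the support conditions, this cohomology vanishes in degrees at least $n+\dim W=2n-c$.

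\begin{proposition}\label{app}
Let $Z$ be a normal $\QQ$-factorial projective variety of dimension $n\ge4$, and let $W\subset Z$ be closed of codimension $c\ge1$. Let $\alpha\in H^k(Z)$ be a polynomial in first Chern classes of line bundles which vanishes on $Z\setminus W$. Assume that $k\le c$, or that $k=4$ and $c\ge3$. Then $\alpha$ vanishes on every smooth projective variety mapping to $Z$.
\end{proposition}

\begin{proof}
By (b) it is enough to show that $\iota\alpha=0$. For $k\le c$ this follows from (c).

Let $k=4$ and $c\ge3$. Then $H_{2n-4}(W)=0$, so $H_{2n-4}(Z)$ injects into the Borel--Moore homology of $Z\setminus W$. Hence $\alpha\cap[Z]=0$, and
\begin{equation}\label{orth}
\langle\iota\alpha,\iota\beta\rangle=0\qquad\text{for all }\beta\in H^{2n-4}(Z).
\end{equation}

We claim that every Hodge class $\gamma\in IH^2(Z)$ lies in the image of $\iota$. Its restriction to the smooth locus $Z^{\mathrm{reg}}$ is a Hodge class in the weight two part of $H^2(Z^{\mathrm{reg}})$. This part is the image of $H^2$ of a resolution of $Z$. By semisimplicity of polarizable Hodge structures and the Lefschetz theorem on $(1,1)$-classes, $\gamma|_{Z^{\mathrm{reg}}}$ is the class of a $\QQ$-divisor. The closure of this divisor is $\QQ$-Cartier, so it has a class $\beta\in H^2(Z)$. The classes $\iota\beta$ and $\gamma$ agree on $Z^{\mathrm{reg}}$. As $Z$ is normal, they are equal by (c).

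Let $h$ be an ample class. By the claim and (\ref{orth}), the Hodge class $h^{n-3}\cdot\iota\alpha\in IH^{2n-2}(Z)$ is orthogonal to all Hodge classes in $IH^2(Z)$. By duality and semisimplicity it is zero. Thus $\iota\alpha$ is a primitive rational class of type $(2,2)$. By (\ref{orth}) again, $\langle\iota\alpha,h^{n-4}\cdot\iota\alpha\rangle=0$. The Hodge--Riemann relations now give $\iota\alpha=0$.
\end{proof}

\end{document}
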